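\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\newtheorem*{thmC}{THEOREM C}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Irs}{\operatorname{Irr}_{p',\sigma}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\NB}{\mathbf{N}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\OB}{\mathbf{O}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\ks}{k_\sigma}
\newcommand{\ns}{n_\sigma}

\begin{document}

\title{Characters, Galois Action and Generators of Sylow Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

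\begin{abstract}
A Sylow $3$-subgroup $P$ of a finite group satisfies $|P:\Phi(P)|=9$ exactly when the principal $3$-block has $6$ or $9$ irreducible characters of $3'$-degree fixed by a certain Galois automorphism. This was conjectured by Navarro, Rizo, Schaeffer Fry and Vallejo, and we prove the implication that remained open. To do so, we reduce the corresponding case of the Isaacs--Navarro conjecture to almost simple groups, for every prime.
\end{abstract}

\maketitle

\section{Introduction}

Which properties of a Sylow $p$-subgroup $P$ of a finite group $G$ are visible in the irreducible characters of $G$? This is Problem~12 on Brauer's list \cite{B}. For the number of generators of $P$, the sharpest answers involve the principal $p$-block $B_0(G)$ and a single Galois automorphism. Let $\sigma$ be the automorphism of $\mathbb{Q}^{\rm ab}$ that fixes the roots of unity of $p'$-order and raises those of $p$-power order to the power $1+p$. We write $\Irs(G)$ for the set of $\sigma$-invariant irreducible characters of $G$ of $p'$-degree, and we put
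\[\BC(G)=\Irs(G)\cap\Irr(B_0(G)),\qquad \ks(G)=|\BC(G)|.\]
If $p\le3$ and $P\ne1$, then $P$ is cyclic if and only if $\ks(G)=p$, by \cite{RSV}. For $p=2$, Navarro, Rizo, Schaeffer Fry and Vallejo \cite{NRSV} proved that $|P:\Phi(P)|=4$ if and only if $\ks(G)=4$. For $p=3$, they conjectured that $|P:\Phi(P)|=9$ if and only if $\ks(G)\in\{6,9\}$. (The parallel statement for $P/P'$, without Galois action, is proved in \cite{GRSV}.) Ketchum \cite{K} verified the conjecture for almost simple groups. More recently, Ketchum, Mart\'inez, Rizo and Schaeffer Fry \cite{KMRS} showed for arbitrary groups that $\ks(G)\in\{6,9\}$ forces $|P:\Phi(P)|=9$. They left the opposite implication open.
\medskip

We prove that implication, and so complete the proof of the conjecture.

\begin{thmA}
Let $G$ be a finite group, let $p=3$, and let $P\in\Syl_3(G)$. Then $|P:\Phi(P)|=9$ if and only if $\ks(G)\in\{6,9\}$.
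\end{thmA}

The numbers $6$ and $9$ come from $\NB_G(P)$. A conjecture of Isaacs and Navarro \cite[Conjecture~D]{IN} predicts that $\ks(G)=\ks(\NB_G(P))$ for every $G$ and every $p$. Its block-free form is now a theorem \cite{RSF}, but for principal blocks not even a reduction to simple groups was available (see \cite[Section~1]{KMRS}).
\medskip

Our second main result gives such a reduction when $P$ has two generators. It holds for all primes.

\begin{thmB}
Let $G$ be a finite group, let $p$ be a prime, and let $P\in\Syl_p(G)$ with $|P:\Phi(P)|=p^2$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $\ks(G)=\ks(\NB_G(P))$.
\item $G$ has an almost simple section $A$, with Sylow $p$-subgroup $V$, such that $|V:\Phi(V)|=p^2$, $\ks(G)=\ks(A)$ and $\ks(\NB_G(P))=\ks(\NB_A(V))$.
\end{enumerate}
\end{thmB}

The strategy is the one that Navarro and Sambale used to detect whether $|P:P'|=p^2$ from the character table \cite[Theorems~3.1 and 6.1]{NS}. One first factors out a normal subgroup that the relevant characters do not see. Tate's theorem then leaves very little of $P$ above a minimal normal subgroup. Moret\'o and Sambale \cite[Lemma~3 and Theorem~4]{MS} adapted this to $\Phi(P)$, and in that setting the quotient by a minimal normal subgroup has cyclic Sylow $p$-subgroups. To count characters rather than to recognize $P$, we have to remove this quotient, which need not be solvable. The following theorem does that.

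\begin{thmC}
Let $G$ be a finite group, $p$ a prime and $P\in\Syl_p(G)$. Let $N\unlhd G$ be such that $G/N$ has cyclic Sylow $p$-subgroups, and let $M=N\NB_G(P)$. Let $B$ and $b$ be blocks of maximal defect of $G$ and $M$ with the same Brauer correspondent in $\NB_G(P)$. Then $B$ and $b$ contain the same number of $\sigma$-invariant irreducible characters of $p'$-degree. In particular, $\ks(G)=\ks(M)$.
\end{thmC}

For principal blocks and abelian $p$-groups $N$, this is contained in \cite[Theorem~B]{KMRS}, which allows more Galois automorphisms. That paper also treats perfect $N$, provided that the relevant characters of $N$ extend to the principal blocks of their inertia groups. We need no such hypothesis. Following the usual practice in reductions of McKay-type conjectures, we pass to a central extension, and we keep track of blocks through the character values on $\CB_G(P)$.

Theorems B and C do not use the classification of finite simple groups. It enters Theorem~A through \cite{K} and \cite{KMRS}. We do not prove that $\ks(A)=\ks(\NB_A(V))$ for the almost simple groups in Theorem~B(b). For $p=3$, both numbers lie in $\{6,9\}$, which is all that Theorem~A requires.

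\section{Preliminaries on Principal Blocks}

Throughout, $p$ is a prime and $P\in\Syl_p(G)$. We abbreviate $\ns(G)=\ks(\NB_G(P))$, and $k(X)$ is the number of conjugacy classes of a group $X$. We often use that $\sigma$ acts on the characters of a finite group as a permutation of $p$-power order.

Fix a maximal ideal $\mathfrak p$ containing $p$ in the ring of algebraic integers. For $\chi\in\Irr_{p'}(G)$, define a function $\chi^*$ on $\CB_G(P)$ by
\[\chi^*(y)=\chi(y)/\chi(1)\bmod\mathfrak p.\]
The first lemma is a well-known consequence of Brauer's first main theorem.

\begin{lem}\label{star}
Let $\NB_G(P)\le M\le G$, $\chi\in\Irr_{p'}(G)$ and $\psi\in\Irr_{p'}(M)$. The following are equivalent:
\begin{enumerate}[(i)]
\item The blocks of $\chi$ and $\psi$ have the same Brauer correspondent in $\NB_G(P)$.
\item $\chi^*=\psi^*$.
\item $\chi^*(y)=\psi^*(y)$ for every $p'$-element $y\in\CB_G(P)$.
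\end{enumerate}
In particular, $\chi$ lies in $B_0(G)$ if and only if $\chi^*(y)=1$ for every $p'$-element $y\in\CB_G(P)$.
\end{lem}

\begin{proof}
Let $y\in\CB_G(P)$ and $K=y^G$. The set $K'=K\cap\CB_G(P)$ of fixed points of $P$ on $K$ is a single class of $\NB_G(P)$, so $|K|\equiv|K'|\not\equiv0\pmod p$. Let $\xi$ be a character of $p'$-degree in the Brauer correspondent of the block of $\chi$. The central characters of $\chi$ and $\xi$ take congruent values on the class sums of $K$ and $K'$. Hence $\chi^*=\xi^*$. The same applies to $\psi$, so we may assume that $G=M=\NB_G(P)$.

Now (i) implies (ii) by comparing central characters, and (ii) implies (iii). Write $\CB_G(P)=\ZB(P)\times W$. The blocks of $G$ correspond to the $G$-orbits on $\Irr(W)$. The irreducible characters of the $p'$-group $W$ are linearly independent modulo $\mathfrak p$, and the nonzero multiplicities in $\chi_W$ and $\psi_W$ are prime to $p$. Therefore (iii) implies that $\chi$ and $\psi$ lie over the same orbit, which is (i).
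\end{proof}

The next lemma contains a block version of one half of \cite[Lemma~3]{MS}.

\begin{lem}\label{kernel}\hfill
\begin{enumerate}[(i)]
\item Let $K\unlhd G$ be a $p'$-group or a subgroup of $\Phi(P)$. Then $\ks(G)=\ks(G/K)$ and $\ns(G)=\ns(G/K)$.
\item If $E=\NB_G(P)/P\CB_G(P)$, then $\ns(G)=k\big((P/\Phi(P))\rtimes E\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that $\BC(G)=\BC(G/K)$. If $K$ is a $p'$-group, see \cite[Theorem~9.9(c)]{N98}. Let $K\le\Phi(P)$ and $\chi\in\Irs(G)$. The number of linear constituents of $\chi_P$, counted with multiplicity, is prime to $p$. So $\sigma$ fixes one of them, say $\lambda$. Then $\lambda^p=1$, so $K\le\ker\lambda$, and $K\le\ker\chi$ by Clifford's theorem. A $p'$-element of $\NB_G(P)$ that centralizes $P/K$ centralizes $P$. Thus the $p'$-elements of $\CB_{G/K}(P/K)$ are the images of those of $\CB_G(P)$, and Lemma~\ref{star} gives the claim. Applying it also to $\NB_K(P)\unlhd\NB_G(P)$, we obtain (i).

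By (i), in (ii) we may assume that $G=P\rtimes E$, with $P$ elementary abelian and $E$ acting faithfully. This group has only one block, and all its irreducible characters are $\sigma$-invariant and of $p'$-degree.
\end{proof}

\begin{lem}\label{count}
Let $L\unlhd G$ have $p'$-index, and put $L_0=L\CB_G(P)\unlhd G$ and $\Gamma=G/L_0$. Every $\psi\in\BC(L)$ has a unique extension $\tilde\psi$ in $B_0(L_0)$, and
\[\ks(G)=\sum_{\psi}|\Irr(G|\tilde\psi)|,\]
where $\psi$ runs over representatives of the $\Gamma$-orbits on $\BC(L)$. If $\tilde\psi$ extends to its inertia group, in particular if $\Gamma_\psi$ is cyclic, then $|\Irr(G|\tilde\psi)|=k(\Gamma_\psi)$.
\end{lem}

\begin{proof}
By a theorem of Alperin and Dade \cite{A,D}, restriction is a bijection $\Irr(B_0(L_0))\to\Irr(B_0(L))$. It commutes with $G$ and with $\sigma$. We claim that $\BC(G)$ consists of all irreducible characters lying over members of $\BC(L_0)$. The lemma then follows from the theorems of Clifford and Gallagher.

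If $\chi\in\BC(G)$, then the constituents of $\chi_{L_0}$ have $p'$-degree and lie in the principal block. Their number is prime to $p$, so $\sigma$ fixes one of them and hence all.

Conversely, let $\chi$ lie over $\tilde\psi\in\BC(L_0)$. Then $\chi$ has $p'$-degree, and $\chi^*=1$ because $\CB_G(P)\le L_0$. Let $g\in G$. Each constituent of the restriction of $\chi$ to $\langle L_0,g\rangle$ is induced from an extension $\eta$ of a conjugate of $\tilde\psi$. We have $\eta^\sigma=\eta\mu$ for a linear character $\mu$ of $p'$-order that is trivial on $L_0$. Then $\eta^{\sigma^i}=\eta\mu^i$ for all $i$, which forces $\mu=1$. Thus $\sigma$ fixes $\chi(g)$.
\end{proof}

\begin{lem}\label{perfect}
Let $N$ be a perfect normal subgroup of $L=NP$, where $P\in\Syl_p(L)$. Let $Q=P\cap N$, and assume that $P/Q$ is cyclic.
\begin{enumerate}[(i)]
\item We have $P'=[Q,P]$, and $Q/P'$ is a direct factor of $P/P'$.
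\item Let $\Theta$ be the set of $P$-invariant members of $\BC(N)$, and let $\Lambda=\{\lambda\in\Irr(L/N):\lambda^p=1\}$. Each $\theta\in\Theta$ has a unique extension $\hat\theta\in\Irr(L)$ with trivial determinant, and $(\theta,\lambda)\mapsto\hat\theta\lambda$ is a bijection $\Theta\times\Lambda\to\BC(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $P/Q$ is cyclic, $P'=[Q,P]$. The transfer $L\to P/P'$ is trivial on $N$, so it induces a homomorphism $P/Q\to P/P'$. Its composite with the projection onto $P/Q$ is the power map with exponent $|L:P|$, which is an automorphism. This proves (i).

Each $\theta\in\Theta$ extends to $L$. Since $\det\theta=1$ and $p\nmid\theta(1)$, exactly one extension $\hat\theta$ has trivial determinant, and it is $\sigma$-invariant by uniqueness. So the $\sigma$-invariant extensions of $\theta$ are the $\hat\theta\lambda$ with $\lambda\in\Lambda$. They lie in $B_0(L)$, which is the only block covering $B_0(N)$ by \cite[Corollary~9.6]{N98}. Conversely, every member of $\BC(L)$ restricts irreducibly to $N$.
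\end{proof}

\section{Theorem C and Cyclic Sylow Subgroups}

In this section $N\unlhd G$, the quotient $G/N$ has cyclic Sylow $p$-subgroups, and $M=N\NB_G(P)$. We use the following fact about a block with cyclic defect group: all its irreducible characters have height zero, and it contains as many $\sigma$-invariant irreducible characters as its Brauer correspondent \cite[Theorem~3.4]{N04}.

\begin{lem}\label{invariant}
Let $\theta\in\Irs(N)$ be $G$-invariant. Then there is a bijection $\Irs(G|\theta)\to\Irs(M|\theta)$, $\chi\mapsto\chi'$, such that $\chi^*=(\chi')^*$.
\end{lem}

\begin{proof}
We may assume that one of the two sets contains a character $\xi$. The constituents of $\xi_{NP}$ of $p'$-degree are extensions of $\theta$, and their number, counted with multiplicity, is prime to $p$. Hence $\theta$ has a $\sigma$-invariant extension $\eta$ to $NP$.

The group $H^2(G/N,\mathbb C^\times)$ has $p'$-order. So $\theta$ has an associated projective representation whose factor set takes values in a finite $p'$-group $Z\le\mathbb C^\times$. The standard construction \cite[Theorem~5.6]{N18} gives a central extension $\hat G$ of $G$ by $Z$ that contains $N\times Z$ as a normal subgroup, together with an extension $\tau\in\Irr(\hat G)$ of $\theta$. Let $\tau$ lie over $\lambda\in\Irr(Z)$. Let $\hat M$ be the preimage of $M$. We identify $P$ with the Sylow $p$-subgroup of its preimage. Then $\hat M/N$ is the normalizer in $\hat G/N$ of the cyclic Sylow $p$-subgroup $NP/N$.

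We claim that $\tau$ can be chosen $\sigma$-invariant. Since $\sigma$ fixes $\theta\times\lambda$, we have $\tau^\sigma=\tau\mu$ for a linear character $\mu$ of $G/N$. Taking $i$ to be a large power of $p$ in
\[\tau^{\sigma^i}=\tau\mu\mu^\sigma\cdots\mu^{\sigma^{i-1}},\]
we see that $\mu$ has $p$-power order. Suppose that $\mu\ne1$. Then $G/N$ has a nontrivial $p$-quotient. As its Sylow $p$-subgroups are cyclic, it has a normal $p$-complement by Burnside's theorem. So every linear character of $NP/N$ extends to $G/N$, and after multiplying $\tau$ by such a character we may assume that $\tau_{NP}=\eta$. For this choice of $\tau$, the character $\mu$ has $p$-power order and is trivial on $P$. Hence $\mu=1$, as claimed.

By Gallagher's theorem, $\beta\mapsto\tau\beta$ is now a bijection
\[\Irs(\hat G/N\,|\,\lambda^{-1})\to\Irs(G|\theta),\]
and the same holds for $\hat M$ and $M$ with $\tau_{\hat M}$ in place of $\tau$. By the fact recalled above, there is a bijection $\Irs(\hat G/N)\to\Irs(\hat M/N)$, $\beta\mapsto\beta'$, compatible with the Brauer correspondence. By Lemma~\ref{star}, $\beta^*=(\beta')^*$ on the centralizer of $NP/N$. Since $Z$ is a central $p'$-subgroup, the preimage of $\CB_G(P)$ in $\hat G$ centralizes $P$. It follows that $\beta$ lies over $\lambda^{-1}$ if and only if $\beta'$ does, and that $\tau\beta\mapsto\tau_{\hat M}\beta'$ has the required property.
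\end{proof}

In view of Lemma~\ref{star}, the next result implies Theorem~C.

\begin{thm}
There is a bijection $\Irs(G)\to\Irs(M)$, $\chi\mapsto\chi'$, such that $\chi^*=(\chi')^*$.
\end{thm}

\begin{proof}
Every character in $\Irs(G)$ or in $\Irs(M)$ lies over a $P$-invariant $\theta\in\Irr_{p'}(N)$, which is unique up to $\NB_G(P)$-conjugacy \cite[Lemma~9.3]{N18}. The number of conjugates of $\theta$ is prime to $p$, so $\theta$ is $\sigma$-invariant. It is enough to construct the bijection over a fixed $\theta$.

We have $M_\theta=N\NB_{G_\theta}(P)$, so Lemma~\ref{invariant} gives a bijection $\psi\mapsto\psi'$ from $\Irs(G_\theta|\theta)$ to $\Irs(M_\theta|\theta)$. By the Clifford correspondence, $\psi^G\mapsto(\psi')^M$ is a bijection $\Irs(G|\theta)\to\Irs(M|\theta)$.

Let $y\in\CB_G(P)$. Then $\psi^G(y)=\sum\psi^\circ(gyg^{-1})$, where the sum runs over the cosets $G_\theta g$ and $\psi^\circ$ is $\psi$ extended by zero. The summands are constant on the $P$-orbits of cosets. By Sylow's theorem, the cosets fixed by $P$ are represented by a right transversal $\mathcal T$ of $\NB_{G_\theta}(P)$ in $\NB_G(P)$. Therefore
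\[\psi^G(y)\equiv\sum_{g\in\mathcal T}\psi^\circ(gyg^{-1})\pmod{\mathfrak p}.\]
The same formula holds for $(\psi')^M$, with $\psi'$ in place of $\psi$. All the elements $gyg^{-1}$ lie in $\CB_G(P)$, and $\psi^*=(\psi')^*$. Dividing by the case $y=1$, we obtain $(\psi^G)^*=((\psi')^M)^*$.
\end{proof}

\section{Theorem B and Non-Abelian Normal Subgroups}

We now treat the two configurations that remain once Theorem~C has been applied.

\begin{lem}\label{two}
Let $N=S_1\times S_2$ be a minimal normal subgroup of $G$ of $p'$-index with $\CB_G(N)=1$, where the $S_i$ are non-abelian simple groups with cyclic Sylow $p$-subgroups. Then $\ks(G)=\ns(G)$.
\end{lem}

\begin{proof}
Let $S=S_1$ and $A=\NB_G(S)/\CB_G(S)$. We may assume that $G\le W=A\wr C_2$, $N=S\times S$ and $P=V\times V$, where $V\in\Syl_p(S)$. The index $|A:S|$ is prime to $p$, and the group
\[D=A/S\CB_A(V)\cong\NB_A(V)/\NB_S(V)\CB_A(V)\]
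is cyclic. It acts on $\BC(S)$ and on $\BC(\NB_S(V))$.

Let $D_1\le D$, and let $A_1$ be its preimage in $A$. By Theorem~C, applied with the trivial normal subgroup, $\ks(A_1)=\ns(A_1)$. By Lemma~\ref{count},
\[|D_1|\,\ks(A_1)=\sum_{\theta\in\BC(S)}|(D_1)_\theta|^2=\sum_{a,b\in D_1}|\{\theta\in\BC(S):\theta^a=\theta^b=\theta\}|,\]
and the same formula with $\BC(\NB_S(V))$ gives $|D_1|\,\ns(A_1)$. By induction on $|D_1|$, every subgroup of $D$ has equally many fixed points on $\BC(S)$ and on $\BC(\NB_S(V))$. So these $D$-sets are isomorphic. Consequently, $\BC(N)$ and $\BC(\NB_N(P))$ are isomorphic as sets acted on by $D\wr C_2$, and hence by its subgroup
\[\Gamma=G/N\CB_G(P)\cong\NB_G(P)/\NB_N(P)\CB_G(P).\]

Let $\psi=\theta_1\times\theta_2\in\BC(N)$, and let $\tilde\theta_i$ be the extension of $\theta_i$ in the principal block of $S\CB_A(V)$. Since $D$ is cyclic, $\tilde\theta_i$ extends to $A_{\theta_i}$. The group $W_\psi$ is either $A_{\theta_1}\times A_{\theta_2}$ or, after conjugating so that $\theta_1=\theta_2$, the wreath product $A_{\theta_1}\wr C_2$. In both cases $\tilde\theta_1\times\tilde\theta_2$ extends to $W_\psi$. Its restriction to $N\CB_G(P)$ lies in the principal block by Lemma~\ref{star}, so this restriction is $\tilde\psi$. Thus $\tilde\psi$ extends to $G_\psi$, and $\ks(G)=\sum_\psi k(\Gamma_\psi)$ by Lemma~\ref{count}. The same argument applies to $\NB_G(P)\le\NB_A(V)\wr C_2$, and it gives the same sum for $\ns(G)$.
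\end{proof}

The next theorem replaces a product of simple groups by one of its factors. The case $G=NP$ goes back, for $p\le3$, to \cite[Theorem~3.4]{NRSV} and its version in \cite{KMRS}. The comparison of the Sylow subgroups in Step~1 is essentially \cite[Proposition~6]{MS}. What has to be added is control of the $p'$-group $G/NP$.

\begin{thm}\label{descent}
Let $N=S_1\times\cdots\times S_t\unlhd G$, where $t\ge1$ and the $S_i$ are non-abelian simple groups of order divisible by $p$. Assume that $NP\unlhd G$, that $NP/N$ is cyclic and nontrivial, and that $|P:\Phi(P)|=p^2$. Let $A=\NB_G(S_1)/\CB_G(S_1)$ and $V\in\Syl_p(A)$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $V$ is cyclic and $\ks(G)=\ns(G)$.
\item $|V:\Phi(V)|=p^2$, $\ks(G)=\ks(A)$ and $\ns(G)=\ns(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $L=NP$, $Q=P\cap N$, $Q_i=P\cap S_i$, $S=S_1$, $G_1=\NB_G(S)$ and $P_1=P\cap G_1$.
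\medskip

\textbf{Step 1:} \emph{The Sylow subgroups.}\\
By Lemma~\ref{perfect}(i), $P/P'\cong U\times P/Q$ with $U=Q/[Q,P]$. Hence $U$ is cyclic. On the other hand, $U$ is a direct product of nontrivial groups $Q_i/[Q_i,\NB_P(S_i)]$, one for each $P$-orbit on the factors of $N$. So $P$ is transitive on the factors, $t$ is a power of $p$, and the inclusion $Q_1\to Q$ induces an isomorphism from $U_1=Q_1/[Q_1,P_1]$ onto $U$.

Now $G=G_1P$ and $P_1\in\Syl_p(G_1)$. We identify $S$ with its image in $A$, and we take $V$ to be the image of $P_1$. Then $SV\unlhd A$, the group $V/Q_1$ is a section of $P/Q$, and $V/V'\cong U_1\times V/Q_1$ by Lemma~\ref{perfect}(i). We define a group $H$, a Sylow $p$-subgroup $R$ of $H$ and a homomorphism $\rho:G_1\to H$ as follows.
\begin{itemize}
\item If $V>Q_1$, then $|V:\Phi(V)|=p^2$. Let $H=A$ and $R=V$, and let $\rho$ be the natural map.
\item If $V=Q_1$, then $V$ is cyclic. Let $J$ be the subgroup of order $p$ of $L/N$, and let $C=\CB_G(S)\cap\CB_G(L/N)$. Since $\CB_G(L/N)$ has $p'$-index in $G$, the group $G_1/C$ contains $S$ as a normal subgroup of $p'$-index. Let $H=J\rtimes(G_1/C)$ and $R=J\times Q_1$, and let $\rho$ be the natural map onto $G_1/C$.
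\end{itemize}
In both cases $S$ and $L_1=SR$ are normal in $H$, and $L_1/S$ is a nontrivial cyclic section of $L/N$. In the second case, Theorem~C applied to $J\unlhd H$ gives $\ks(H)=\ns(H)$. So it suffices to prove that $\ns(G)=\ns(H)$ and $\ks(G)=\ks(H)$.
\medskip

\textbf{Step 2:} \emph{The normalizers.}\\
By transitivity, $\NB_G(P)=P\NB_{G_1}(P)$. By the Schur--Zassenhaus theorem, $\NB_G(P)=P\rtimes X$ for some $p'$-subgroup $X\le G_1$. Then $G=LX$ and $H=L_1\rho(X)$, and $\rho(X)$ normalizes $R$. We have
\[\NB_N(P)/Q=\CB_{\NB_N(Q)/Q}(P),\qquad \NB_S(R)/Q_1=\CB_{\NB_S(Q_1)/Q_1}(P_1).\]
Since $P$ permutes the groups $\NB_{S_i}(Q_i)/Q_i$ transitively, the projection onto the first coordinate maps the first of these groups isomorphically onto the second. As $\NB_N(P)=Q(X\cap N)$, we obtain $\NB_S(R)=Q_1\rho(X\cap N)$. Therefore
\[\NB_H(R)=R\rtimes\rho(X),\qquad \rho(X)\cap S=\rho(X\cap N).\]

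By Lemma~\ref{perfect}(i) and Maschke's theorem, the $X$-module $P/\Phi(P)$ is the direct sum of the quotients of order $p$ of $U$ and $L/N$. Likewise, $R/\Phi(R)$ is the direct sum of the quotients of order $p$ of $U_1$ and $L_1/S$. An automorphism of a cyclic $p$-group acts by the same scalar on all its sections of order $p$. Hence $P/\Phi(P)\cong R/\Phi(R)$ as $X$-modules, and $\ns(G)=\ns(H)$ by Lemma~\ref{kernel}(ii).

It also follows that $x\in X$ centralizes $P$ if and only if $\rho(x)$ centralizes $R$. Writing $L_0=L\CB_G(P)$, we obtain isomorphisms
\[\Gamma:=G/L_0\cong X/(X\cap N)\CB_X(P)\cong H/L_1\CB_H(R),\]
which we use to identify these groups. Since $X/\CB_X(P)$ acts faithfully and diagonally on $P/\Phi(P)$, the group $\Gamma$ is abelian, and the kernel of its action on $L/N$ is cyclic.
\medskip

\textbf{Step 3:} \emph{The characters.}\\
By Lemma~\ref{perfect}(ii), we have $X$-equivariant bijections $\Theta\times\Lambda\to\BC(L)$ and $\Theta_1\times\Lambda_1\to\BC(L_1)$. Here $\Theta$ is the set of $P$-invariant members of $\BC(N)$, and $\Theta_1$ is the set of $P_1$-invariant members of $\BC(S)$. Sending $\theta\in\Theta$ to its first factor $\theta_1$ is an $X$-equivariant bijection $\Theta\to\Theta_1$. Moreover, $\Lambda\cong\Lambda_1$ as $X$-groups. We obtain a $\Gamma$-equivariant bijection
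\[\BC(L)\to\BC(L_1),\qquad \psi=\hat\theta\lambda\mapsto\psi_1=\hat\theta_1\lambda_1.\]
By Lemma~\ref{count}, it remains to show that
\begin{equation}\label{goal}
|\Irr(G|\tilde\psi)|=|\Irr(H|\tilde\psi_1)|
\end{equation}
for every $\psi\in\BC(L)$.

If $\Gamma_\psi$ is cyclic, then both sides equal $|\Gamma_\psi|$. So assume that $\Gamma_\psi$ is not cyclic. By Step~2, it acts nontrivially on the cyclic $p$-group $L/N$. Being a $p'$-group, it then fixes no nontrivial character of $L/N$. Hence $\psi$ is the only $\Gamma_\psi$-invariant extension of $\theta$ to $L$.

Let $T=G_\psi$ and $T_1=T\cap G_1$. Let $\mathcal P$ be a projective representation of $H_{\psi_1}$ associated with $\tilde\psi_1$, and regard its factor set $\alpha$ as a normalized cocycle of $\Gamma_\psi$. Choose a right transversal $u_1,\ldots,u_t$ of $T_1$ in $T$ that is contained in $P$. For $g\in T$, write
\[u_ig=h_i(g)u_{i\cdot g}\qquad\text{with }h_i(g)\in T_1.\]
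Let $\mathcal Q$ be obtained from $\mathcal P\circ\rho$ by tensor induction from $T_1$ to $T$ (see \cite[Section~10.5]{N18}). Thus $\mathcal Q(g)$ is $\bigotimes_i\mathcal P(\rho(h_i(g)))$ followed by the permutation of the tensor factors defined by $g$. Since $u_i\in L_0$, we have $h_i(g)\equiv g$ modulo $L_0$. So $\mathcal Q$ is a projective representation of $T$ with factor set
\[(g,g')\mapsto\prod_{i=1}^t\alpha\big(h_i(g),h_{i\cdot g}(g')\big)=\alpha(g,g')^t.\]
In particular, the restriction of $\mathcal Q$ to $L_0$ is an ordinary representation, and its character $\eta$ is $T$-invariant.

Since $\theta$ is $P$-invariant with first factor $\theta_1$, we have $\eta_N=\theta$. By the uniqueness above, $\eta_L=\psi$. Let $y\in\CB_G(P)$ be a $p'$-element. Then $y\in\CB_X(P)\le T_1$, and $y$ commutes with every $u_i$. Also, $\rho(y)$ centralizes $R$. By Lemma~\ref{star},
\[\eta(y)=\tilde\psi_1(\rho(y))^t\equiv\psi_1(1)^t=\eta(1)\pmod{\mathfrak p}.\]
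By the same lemma, $\eta$ lies in the principal block of $L_0$. Therefore $\eta=\tilde\psi$, and $\mathcal Q$ is associated with $\tilde\psi$.

By Clifford theory, the two sides of \eqref{goal} are the numbers of irreducible projective representations of the abelian group $\Gamma_\psi$ with factor sets $\alpha^t$ and $\alpha$. These are the orders of the radicals of the bicharacters $c^t$ and $c$, where $c(a,b)=\alpha(a,b)/\alpha(b,a)$. The values of $c$ are roots of unity of $p'$-order, and $t$ is a power of $p$. So the radicals coincide, and \eqref{goal} follows.
\end{proof}

\section{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{kernel}(i) and induction on $|G|$, we may assume that
\[\OB_{p'}(G)=1=\core_G(\Phi(P)).\]
Let $N$ be a minimal normal subgroup of $G$, and let $Q=P\cap N$. Suppose that $Q\le\Phi(P)$. By Tate's theorem \cite[Satz~IV.4.7]{H}, $N$ has a normal $p$-complement. Then $N=Q\le\core_G(\Phi(P))$, a contradiction. Hence $|P:Q\Phi(P)|\le p$, and $P/Q$ is cyclic.

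Let $M=N\NB_G(P)$. By Theorem~C, $\ks(G)=\ks(M)$, and clearly $\ns(G)=\ns(M)$. If $N$ is abelian, then $M=\NB_G(P)$ and (a) holds. So let $N$ be a direct product of $t$ isomorphic non-abelian simple groups. Their order is divisible by $p$. If $Q<P$, we are done by applying Theorem~\ref{descent} to $M$.

Finally, let $Q=P$. Then $\CB_G(N)$ is a normal $p'$-subgroup, so it is trivial. Since $P$ is generated by two elements, $t\le2$. If $t=1$, then (b) holds with $A=G$. If $t=2$, then the factors of $N$ have cyclic Sylow $p$-subgroups, and (a) holds by Lemma~\ref{two}.
\end{proof}

For Theorem~A we need the two results mentioned in the introduction.

\begin{thm}\label{known}
Let $p=3$ and $P\in\Syl_3(G)$.
\begin{enumerate}[(i)]
\item If $G$ is almost simple and $|P:\Phi(P)|=9$, then $\ks(G)\in\{6,9\}$.
\item If $\ks(G)\in\{6,9\}$, then $|P:\Phi(P)|=9$.
\end{enumerate}
\end{thm}

\begin{proof}
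Part (i) is contained in \cite[Theorem~A]{K}, and (ii) is \cite[Theorem~A]{KMRS}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem~\ref{known}(ii), we only have to consider a group with $|P:\Phi(P)|=9$. We apply Theorem~B. In case (b), $\ks(G)=\ks(A)\in\{6,9\}$ by Theorem~\ref{known}(i).

In case (a), Lemma~\ref{kernel}(ii) gives $\ks(G)=k(C_3^2\rtimes E)$ for a $2$-subgroup $E$ of $\GL(2,3)$. There are nine such subgroups up to conjugacy. The class number is $6$ if $E$ is $\langle-1\rangle$, $C_4$ or $Q_8$. It is $9$ if $E$ is trivial, generated by a reflection, or one of $C_2^2$, $C_8$, $D_8$ and $SD_{16}$.
\end{proof}

Both cases of Theorem~\ref{descent} occur with $t>1$. Let $p=3$. For $G=A_5\wr C_3$ we have $A=A_5$ and $V\cong C_3$. The principal block of $A_5$ consists of the characters of degrees $1$, $4$ and $5$, and each of them contributes three characters to $\BC(G)$. Next, let $G=\PSL(2,8)^3\rtimes\langle x\rangle$, where $x$ has order $9$ and permutes the three factors, and $x^3$ induces a field automorphism of order $3$ on each of them. Here $A=\Aut(\PSL(2,8))$ and $V\cong C_9\rtimes C_3$. The set $\BC(A)$ consists of three characters of each of the degrees $1$, $7$ and $8$, so again $\ks(G)=9$.

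\end{document}
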